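\documentclass[12pt,oneside,openany]{book}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=28mm]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Ds}{\mathcal D}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\E}{\mathcal E}
\newcommand{\Rm}{\mathcal R}
\newtheorem{Th}{Theorem}[chapter]
\newtheorem{Coro}[Th]{Corollary}
\newtheorem{Lemma}{Lemma}[chapter]
\newtheorem{Prop}[Lemma]{Proposition}
\newtheorem{Def}{Definition}[chapter]

\begin{document}

\begin{center}
{\LARGE On the Range of the Exponential Map\\[2mm] of the Incompressible Euler Equation}

\vspace{1cm}
Claude. Autonomous unpublished manuscript

\vspace{2cm}
\textbf{Abstract}
\end{center}

We prove that there are configurations of an ideal fluid in $\R^n$, $n\geq3$, which are isotopic to the identity but are not the endpoint of any geodesic, minimizing or not. More precisely, for every $s>n/2+1$ the exponential map of the group of volume-preserving $H^s$-diffeomorphisms of $\R^n$ does not cover the component of the identity. In even dimensions $n\geq 4$ we give an explicit smooth, compactly supported configuration which no $C^1$ Euler flow with finite energy and bounded gradient reaches. The main tool is a virial identity. It bounds the length of every geodesic in terms of its endpoint and leads to a uniqueness theorem for the two-point problem which remains valid at a conjugate point.

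\tableofcontents

\chapter{Introduction}

The velocity $u$ and the pressure $p$ of an ideal fluid filling $\R^n$, $n\geq2$, obey the Euler equation
\begin{equation}\label{E}
\partial_tu+u\cdot\nabla u=-\nabla p,\qquad \dv u=0,\qquad u(0)=u_0 .
\end{equation}
The particles move with the flow $\varphi_t$, defined by $\dot\varphi_t=u(t)\circ\varphi_t$ and $\varphi_0=\id$. Arnold \cite{arnold} recognized $t\mapsto\varphi_t$ as a geodesic of the $L^2$-metric on the group of volume-preserving diffeomorphisms, and Ebin and Marsden \cite{ebin} built the corresponding Sobolev theory on compact manifolds. On $\R^n$ this was done by Inci \cite{inci}. He proved that for $s>n/2+1$
\[
\Ds^s_\mu(\R^n)=\{\varphi\;|\;\varphi-\id\in H^s(\R^n;\R^n),\ \det d\varphi=1\}
\]
is a closed analytic submanifold of the group of all $H^s$-diffeomorphisms. He also proved that the exponential map $\exp:u_0\mapsto\varphi_1$ is analytic on its domain, which consists of the divergence-free $u_0\in H^s$ whose solution lives beyond time $1$, and that it parametrizes a neighborhood of $\id$ in $\Ds^s_\mu(\R^n)$.

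Thus every configuration near the identity is reached by an Euler flow. The two-point problem asks whether this is true in the large:
\begin{center}
{\em Does $\exp$ cover the connected component of the identity?}
\end{center}
In \cite{dhm} this is called the weak hydrodynamical Hopf--Rinow problem, the strong one being the existence of a shortest geodesic. Shnirelman \cite{shnirelman} answered the strong problem negatively for the three-dimensional cube. Such a result does not decide the weak problem, since it says nothing about geodesics which do not minimize. We answer the weak problem negatively on $\R^n$ for all $n\geq3$.

We work with a class of solutions which contains all $H^s$-solutions, $s>n/2+1$.

\begin{Def}
A Lipschitz solution on $[0,T]$ is a distributional solution
\[
u\in C^0([0,T];L^2)\cap L^\infty(0,T;W^{1,\infty})
\]
of \eqref{E} with $p=\sum_{i,j}\partial_i\partial_j(-\Delta)^{-1}(u_iu_j)$. The map $\varphi_T$ is called its endpoint.
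\end{Def}

\begin{Th}\label{th_main}
Let $n\geq3$ and $s>n/2+1$. The closure of the range of $\exp$ in $\Ds^s_\mu(\R^n)$ contains an element $\psi$ with the following property: exactly one Lipschitz solution on $[0,1]$ has endpoint $\psi$, and its initial value does not belong to $H^{s-1/20}$.
\end{Th}

The range of $\exp$ is connected and contains $\id$. Hence we obtain

\begin{Coro}
For $n\geq3$ and $s>n/2+1$ the range of $\exp$ is not closed, and it is a proper subset of the component of the identity of $\Ds^s_\mu(\R^n)$.
\end{Coro}

If $s\leq n/2+1+1/20$, the map $\psi$ is not the endpoint of an $H^{s'}$-solution for any $s'>n/2+1$. In even dimensions this happens even for a smooth target.

\begin{Th}\label{th_smooth}
Let $n\geq4$ be even. There is a volume-preserving $C^\infty$-diffeomorphism $\psi$ of $\R^n$, equal to the identity outside a ball and smoothly isotopic to the identity through such maps, with the following property: exactly one Lipschitz solution on $[0,1]$ has endpoint $\psi$, and this solution is at no time differentiable at $x=0$. In particular $\psi$ lies outside the range of $\exp$ for every $s>n/2+1$.
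\end{Th}

Both proofs require information on all solutions with a given endpoint. The starting point is the following a priori bound.

\begin{Th}\label{th_length}
Let $n\geq2$. Every Lipschitz solution on $[0,1]$ with endpoint $\psi$ satisfies
\[
\|u_0\|_{L^2}\leq\frac2{n+2}\,\|\psi-x\cdot\nabla\psi\|_{L^2}.
\]
In particular $\Ds^s_\mu(\R^n)$ contains no nonconstant geodesic loop.
\end{Th}

Let us describe the method. Conjugation by dilations is a family of homotheties of $\Ds^s_\mu(\R^n)$ fixing $\id$. It produces a Jacobi field along every geodesic, and the Gauss lemma for this field is a virial identity. We subtract the identities for two solutions with the same endpoint. The linear terms cancel, and the pressure of only one of the two solutions remains. If this reference solution is a vortex whose angular velocity decays slowly in $\log|x|$, the remaining terms have a sign and the two solutions coincide. This is still true when the center of the vortex makes exactly half a turn. At that moment the endpoint loses information about the velocity near the center. We use this to hide a singularity of the velocity behind a more regular endpoint.

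The argument needs the dilations of $\R^n$. It does not decide the surjectivity problem on compact manifolds, nor for $n=2$, nor for $C^\infty$ targets in odd dimensions.

\vspace{0.4cm}\noindent
{\em Related work:} Khesin, Misio{\l}ek and Shnirelman \cite{kms} pose the surjectivity problem for compact surfaces. Drivas, Heslin and Misio{\l}ek \cite{dhm} solve the strong problem near the identity on flat tori and give a criterion for the global one on $\mathbb T^2$. Heslin \cite{heslin} shows that geodesics are as regular as their endpoints on $\mathbb T^2$ and for axisymmetric flows without swirl. By Theorems \ref{th_main} and \ref{th_smooth}, no such statement holds for general flows in $\R^n$, $n\geq3$.

Several ingredients are borrowed. The comparison of actions in \eqref{excess} below, and the critical role of the half turn, are due to Brenier \cite{brenier}. His criterion gives uniqueness among minimizers, whereas we need uniqueness among all critical points. Scaling identities go back to Pohozaev \cite{pohozaev}, and Knops and Stuart \cite{knops} used one to prove uniqueness in elasticity for affine boundary data. The degeneracy of the differential of $\exp$ in three dimensions was found by Ebin, Misio{\l}ek and Preston \cite{emp} and localized by Preston \cite{preston}. We detect it with short waves as in \cite{fv,lh}. For flows varying slowly in one direction compare \cite{cg}. The recent blow-up results \cite{abc,openai} concern the domain of $\exp$ rather than its range and are not used.

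\vspace{0.4cm}\noindent
{\em Outline:} Section \ref{s_virial} contains the virial identity and the proof of Theorem \ref{th_length}, and Section \ref{s_unique} the uniqueness criterion. The vortex profiles are introduced in Section \ref{s_profiles}. Theorem \ref{th_smooth} is proved in Section \ref{s_smooth} and Theorem \ref{th_main} in Section \ref{s_main}. Standard estimates are deferred to Appendix \ref{appendix}.

\chapter{Lagrangian formulation}

\section{A virial identity}\label{s_virial}

In this section $n\geq2$. Let $u$ be a Lipschitz solution. Its pressure lies in $C^0_tL^2\cap L^\infty_tH^1$, and $\Delta p=-\operatorname{tr}(\nabla u)^2$ is bounded. By interior elliptic estimates $\nabla p$ is bounded and continuous. Hence $u$ is Lipschitz in $(t,x)$ and conserves its $L^2$-norm. The maps $\varphi_t$ are bi-Lipschitz and volume-preserving, $\varphi_t-\id\in L^2\cap L^\infty$, and
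\begin{equation}\label{newton}
\ddot\varphi_t=-\nabla p(t)\circ\varphi_t .
\end{equation}
For a constant skew-symmetric matrix $K$ we put
\begin{equation}\label{XY}
X(x)=x+Kx,\qquad Y_t=X\circ\varphi_t-d\varphi_t\,X .
\end{equation}
The field $Y_T$ depends only on the endpoint.

\begin{Prop}\label{prop_virial}
If $u$ is a Lipschitz solution on $[0,T]$ and $Y_T\in L^2$, then
\[
\int\dot\varphi_T\cdot Y_T\,dx=\frac{n+2}2\,T\,\|u_0\|_{L^2}^2 .
\]
\end{Prop}

\begin{proof}
Take $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$. Set $\chi_R=\chi(\cdot/R)$, $X_R=\chi_RX$ and $g_R=\dv X_R$. Then $\nabla X_R$ is uniformly bounded, $\nabla X_R\to I+K$ pointwise as $R\to\infty$, and $|\nabla g_R|\leq C/R$. Testing \eqref{E} with $X_R$ gives
\[
\frac d{dt}\int\dot\varphi\cdot X_R\circ\varphi=\int u\cdot(\nabla X_R)u+\int p\,g_R .
\]
From \eqref{newton} we get
\[
\frac d{dt}\int\dot\varphi\cdot d\varphi\,X_R=\int X_R\cdot\nabla\big(\tfrac12|\dot\varphi|^2-p\circ\varphi\big)=-\int g_R\big(\tfrac12|\dot\varphi|^2-p\circ\varphi\big).
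\]
With $Y^R=X_R\circ\varphi-d\varphi\,X_R$, which vanishes at $t=0$, subtraction yields
\[
\int\dot\varphi_T\cdot Y^R_T=\int_0^T\!\!\int\Big(u\cdot(\nabla X_R)u+\tfrac12g_R|\dot\varphi|^2+(p\circ\varphi)(g_R\circ\varphi-g_R)\Big)dx\,dt .
\]
The $x$-integral of the last term is bounded by $CR^{-1}\|p\|_{L^2}\|\varphi-\id\|_{L^2}$. So the right side tends to $(1+n/2)T\|u_0\|_{L^2}^2$. On the left,
\[
Y^R_T=\chi_RY_T+(\chi_R\circ\varphi_T-\chi_R)\,X\circ\varphi_T .
\]
For large $R$ the second term is supported in $\{R/2\leq|x|\leq3R\}$ and bounded by $C|\varphi_T-\id|$. Thus $Y^R_T\to Y_T$ in $L^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th_length}]
We may assume that the right side is finite. Apply Proposition \ref{prop_virial} with $K=0$ and $T=1$, then the Cauchy--Schwarz inequality and $\|\dot\varphi_1\|_{L^2}=\|u_0\|_{L^2}$.
\end{proof}

\section{Uniqueness for the two-point problem}\label{s_unique}

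From now on $n\geq3$. Write $x=(x',x'')\in\R^m\times\R^{n-m}$, where $m=n$ is allowed, and let $\Pi',\Pi''$ be the two orthogonal projections. For $0<\varepsilon\leq1$ put
\[
E=\Pi'+\varepsilon\Pi'',\qquad N(x)=|Ex| .
\]

Let $u$ be a Lipschitz solution on $[0,T]$, $T\leq2$. We assume that $\nabla^2p,\nabla^3p$ are continuous in $(t,x)$, and that $\nabla u,\nabla^2u$ are continuous for $x\neq0$. Let $K$ be skew-symmetric with $Kx\cdot\nabla p=0$, and let $h\in C^0([0,T])$. Define
\[
w=(I+K)u-X\cdot\nabla u,\qquad q=2p-x\cdot\nabla p,\qquad W=\tfrac12h|x|^2-p,\qquad V=\nabla^2W,
\]
so that $\nabla^2q=x\cdot\nabla V$. For $\xi,\zeta\in H^1_0(0,T;\R^n)$ let
\[
Q(\xi,\zeta)=\int_0^T\big(\dot\xi\cdot\dot\zeta-h\,\xi\cdot\zeta\big)\,dt .
\]

\begin{Prop}\label{prop_unique}
For every $A\geq1$ there is $c_0\in(0,1)$, depending only on $n$ and $A$, with the following property. Suppose that $G:(0,\infty)\to(0,1]$ and $\kappa:(0,\infty)\to(0,\infty)$ are nondecreasing, $\kappa(0+)=0$, and that for all $t$ and all $x\neq0$
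\begin{itemize}
\item[(H1)] $w,\nabla q\in L^\infty_tL^2$, and $\nabla^2q$ is bounded;
\item[(H2)] $|h|+N^{-1}|u|+|\nabla u|+N|\nabla^2u|+|V|\leq A$;
\item[(H3)] $Q$ is positive semidefinite;
\item[(H4)] $V\geq A^{-1}\big(G(N)I+\Pi''\big)$ and $V+x\cdot\nabla V\geq0$;
\item[(H5)] $N^{-1}|w|+|\nabla w|\leq\kappa(N)$ and $|V-V(t,0)|+N|\nabla V|\leq\kappa(N)+AG(N)$;
\item[(H6)] $\kappa(r)\big(\kappa(r)+G(r)\big)\leq c_0\,G(c_0r)$ for all $r>0$.
\end{itemize}
Then $u$ is the only Lipschitz solution on $[0,T]$ with endpoint $\varphi_T$.
\end{Prop}

No symmetry or closeness to $u$ is required of the competing solution. The proof rests on three lemmas, in which (H1)--(H5) are assumed. The constants $c,C>0$ depend only on $n$ and $A$. Let $Z(t)=Y_t\circ\varphi_t^{-1}$ and $D_t=\partial_t+u\cdot\nabla$.

\begin{Lemma}\label{lemma_Z}
The field $Z$ is divergence-free and $C^1$ in $(t,x)$, and $Y,\dot Y,\ddot Y\in L^\infty_tL^2$. Moreover
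\begin{gather}
\ddot Y=-(\nabla^2p\circ\varphi)Y-\nabla q\circ\varphi,\label{jacobi}\\
N^{-1}|Z|+|\nabla Z|+|\nabla D_tZ|\leq C\kappa(CN).\label{Z_bound}
\end{gather}
\end{Lemma}

\begin{proof}
We have $Z=X-(\varphi_t)_*X$, and both terms have divergence $n$. Differentiating \eqref{XY} twice in $t$ and using \eqref{newton} gives \eqref{jacobi}, because $q=2p-X\cdot\nabla p$ has gradient $(I+K)\nabla p-(\nabla^2p)X$. Differentiating once gives
\begin{equation}\label{Z_eq}
D_tZ=(\nabla u)Z+w,\qquad Z(0)=0 .
\end{equation}
The $L^2$-bounds now follow from (H1). Since $|u|\leq AN$,
\begin{equation}\label{N_flow}
e^{-2A}N(x)\leq N(\varphi_t(x))\leq e^{2A}N(x).
\end{equation}
Gronwall's inequality along trajectories and (H5) therefore give the bound for $Z$. For $x\neq0$ we may differentiate \eqref{Z_eq} in space and obtain
\[
|\nabla D_tZ|+|D_t\nabla Z|\leq C\big(|\nabla Z|+N^{-1}|Z|+|\nabla w|\big).
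\]
A second use of Gronwall's inequality proves \eqref{Z_bound}. As $\kappa(0+)=0$, the derivatives of $Z$ extend continuously by $0$ to $x=0$.
\end{proof}

Let $\tilde u$ be a Lipschitz solution on $[0,T]$ with $\tilde\varphi_T=\varphi_T$, and set
\[
\xi=\tilde\varphi-\varphi,\qquad \zeta=Z\circ\tilde\varphi-Z\circ\varphi .
\]
Both vanish at $t=0$ and $t=T$. From
\[
\dot\zeta=(D_tZ)\circ\tilde\varphi-(D_tZ)\circ\varphi+(\nabla Z\circ\tilde\varphi)\big(\dot\xi-u\circ\tilde\varphi+u\circ\varphi\big)
\]
and \eqref{Z_bound}, \eqref{N_flow} we get
\begin{equation}\label{zeta_bound}
|\zeta|+|\dot\zeta|\leq C\kappa(C\rho)\big(|\xi|+|\dot\xi|\big),\qquad \rho(x):=N(x)+\max_tN(\xi(t,x)).
\end{equation}
By (H6), which we also assume from here on, $\kappa\leq1$. So $\xi,\dot\xi,\zeta,\dot\zeta$ lie in $L^\infty_tL^2$. For a function $F(t,x)$ denote the Taylor remainder by
\[
\Rm[F]=F\circ\tilde\varphi-F\circ\varphi-(\nabla F\circ\varphi)\,\xi .
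\]
For each particle $x$ define
\begin{align*}
\E(x)&=\tfrac12Q(\xi,\xi)+\int_0^T\Rm[W]\,dt,\\
\mathcal F(x)&=Q(\xi,\zeta)+\int_0^T\Big((\nabla W\circ\tilde\varphi-\nabla W\circ\varphi)\cdot\zeta+\Rm[\nabla W]\cdot Y-\Rm[q]\Big)dt .
\end{align*}

\begin{Lemma}\label{lemma_relative}
$(n+2)\int\E\,dx=\int\mathcal F\,dx$.
\end{Lemma}

\begin{proof}
We first note that
\begin{equation}\label{zero_mean}
\int(F\circ\tilde\varphi-F\circ\varphi)\,dx=0\qquad\text{for }F=p\text{ and }F=q .
\end{equation}
Indeed, the integrand is in $L^1$ because $\nabla F,\xi\in L^2$ and $\nabla^2F\in L^\infty$. After subtracting a constant, $F\in L^{2n/(n-2)}$. Then \eqref{zero_mean} holds for the integrable functions $\operatorname{sgn}(F)(|F|-\sigma)_+$, $\sigma>0$, and dominated convergence applies as $\sigma\to0$.

By conservation of energy, \eqref{newton} and \eqref{zero_mean},
\begin{equation}\label{excess}
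\begin{split}
\frac T2\big(\|\tilde u_0\|_{L^2}^2-\|u_0\|_{L^2}^2\big)&=\iint\Big(\tfrac12|\dot\xi|^2+(\nabla p\circ\varphi)\cdot\xi\Big)\\
&=\iint\Big(\tfrac12|\dot\xi|^2-\Rm[p]\Big)=\int\E\,dx .
\end{split}
\end{equation}
The two solutions have the same $Y_T$. Hence Proposition \ref{prop_virial} gives
\[
(n+2)\int\E\,dx=\int\dot{\tilde\varphi}_T\cdot Y_T-\int\dot\varphi_T\cdot Y_T .
\]
The field $Z$ is $L^2$-orthogonal to both pressure gradients. Therefore the first integral on the right equals $\iint\dot{\tilde\varphi}\cdot\partial_t(Z\circ\tilde\varphi)$, and the second equals $\iint\dot\varphi\cdot\dot Y$. Since $Z\circ\tilde\varphi=Y+\zeta$, their difference is
\[
\iint\big(\dot\xi\cdot\dot\zeta+\dot\varphi\cdot\dot\zeta+\dot\xi\cdot\dot Y\big).
\]
Integration by parts in $t$, with \eqref{newton} and \eqref{jacobi}, turns this into
\[
\iint\Big(\dot\xi\cdot\dot\zeta+(\nabla p\circ\varphi)\cdot\zeta+\xi\cdot(\nabla^2p\circ\varphi)Y+\xi\cdot\nabla q\circ\varphi\Big).
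\]
Now subtract $(Z\cdot\nabla p+q)\circ\tilde\varphi-(Z\cdot\nabla p+q)\circ\varphi$, whose integral vanishes. The integrand becomes
\[
\dot\xi\cdot\dot\zeta-(\nabla p\circ\tilde\varphi-\nabla p\circ\varphi)\cdot\zeta-\Rm[\nabla p]\cdot Y-\Rm[q].
\]
Inserting $p=\frac12h|x|^2-W$ gives the claim.
\end{proof}

For a fixed particle write $L=\|\dot\xi\|_{L^2(0,T)}$. Since $T\leq2$, we have $\max_t|\xi|\leq L$.

\begin{Lemma}\label{lemma_coercive}
For every $x\neq0$ one has $\E(x)\geq c\,G(c\rho)L^2$.
\end{Lemma}

\begin{proof}
By Taylor's formula
\begin{equation}\label{taylor}
\Rm[W]=\int_0^1(1-\sigma)\,\xi\cdot V(t,\varphi+\sigma\xi)\xi\,d\sigma .
\end{equation}
So (H4) gives $\E\geq\frac12Q(\xi,\xi)+\frac1{2A}\|\xi''\|^2$, with norms taken in $L^2(0,T)$. Using (H3),
\[
L^2\leq Q(\xi,\xi)+A\|\xi\|^2\leq2A^2\E+A\|\xi'\|^2 .
\]
If $\E\geq L^2/(4A^2)$ we are done, as $G\leq1$. Otherwise $\|\xi'\|^2\geq L^2/(2A)$. Then $|\xi'|^2\geq L^2/(8A)$ on a set of times of measure at least $1/(4A)$. At these times, by \eqref{N_flow},
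\[
b:=\max\{N(\varphi),N(\xi)\}\geq c\rho .
\]
We claim that $N(\varphi+\sigma\xi)\geq b/8$ for all $\sigma$ in a subset of $[0,1/2]$ of measure at least $1/4$. If $b=N(\varphi)$, this holds on all of $[0,1/2]$. If $b=N(\xi)$, the exceptional set has diameter at most $1/4$ by the triangle inequality. Thus \eqref{taylor} and (H4) give $\Rm[W]\geq c\,G(c\rho)L^2$ at these times. All other contributions to $\E$ are nonnegative.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_unique}]
Fix $x\neq0$. We estimate the four terms of $\mathcal F(x)$. By (H3),
\[
Q(\xi,\zeta)\leq\tfrac12Q(\xi,\xi)+\tfrac12Q(\zeta,\zeta).
\]
As $0\leq\nabla^2W\leq A$, the usual inequality for convex functions with Lipschitz gradient gives $|\nabla W\circ\tilde\varphi-\nabla W\circ\varphi|^2\leq2A\,\Rm[W]$. Hence
\[
(\nabla W\circ\tilde\varphi-\nabla W\circ\varphi)\cdot\zeta\leq\Rm[W]+\tfrac A2|\zeta|^2 .
\]
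By (H4) the function $W+q$ is convex, so $-\Rm[q]\leq\Rm[W]$.

For the remaining term put $\kappa_*=\kappa(C\rho)$ and $G_*=G(C\rho)$. By \eqref{Z_bound}, $|Y|\leq C\kappa_*N(\varphi)$. If $N(\xi)\leq N(\varphi)/2$, then $N\geq N(\varphi)/2$ on the segment from $\varphi$ to $\tilde\varphi$, and the bound on $\nabla V$ in (H5) gives
\[
|\Rm[\nabla W]|\leq C(\kappa_*+G_*)|\xi|^2/N(\varphi).
\]
Otherwise $N(\varphi)\leq2|\xi|$, and the bound on $V-V(t,0)$ gives $|\Rm[\nabla W]|\leq C(\kappa_*+G_*)|\xi|$. In both cases
\[
|\Rm[\nabla W]\cdot Y|\leq C\kappa_*(\kappa_*+G_*)|\xi|^2 .
\]
Together with \eqref{zeta_bound} and (H6) these estimates yield
\[
\mathcal F\leq2\E+C\kappa_*(\kappa_*+G_*)L^2\leq2\E+Cc_0\,G(Cc_0\rho)L^2 .
\]
For $c_0$ small, Lemma \ref{lemma_coercive} gives $\mathcal F\leq3\E$. Since $n+2>3$, Lemma \ref{lemma_relative} forces $\E=0$ almost everywhere. By Lemma \ref{lemma_coercive} again $\xi=0$, that is $\tilde u=u$.
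\end{proof}

\chapter{Applications}

\section{Slowly varying vortices}\label{s_profiles}

For $r>0$ write $\tau=\log r$; subscripts $\tau$ denote derivatives. We use two pairs of functions of $r$:
\begin{align}
\ell&=\int_{-\infty}^\tau(\tau-\sigma)e^{-\sigma^2}d\sigma,&\beta&=e^{-\min(\tau,0)^2},\label{flat}\\
\ell&=\tfrac12\log(1+r^2),&\beta&=\min(r,1).\label{quadratic}
\end{align}
In both cases $0<\ell_\tau,\ell_{\tau\tau}\leq C\beta$, and for every $0<a\leq1$
\begin{equation}\label{doubling}
\beta(r)\big(\beta(r)+\ell(r)\big)\leq C_a\,\ell(ar),\qquad r>0 .
\end{equation}
Indeed, for $r\geq1$ both sides are comparable to $1+\tau$. For $r\leq1$ they are comparable to $r^2$ in case \eqref{quadratic}. In case \eqref{flat} the left side is then at most $Ce^{-2\tau^2}$, while $\ell(ar)\geq e^{-(|\tau|+|\log a|+2)^2}$.

Fix a smooth nonincreasing $f:[0,\infty)\to[0,1]$ with $f(0)=1$, $f'(0)<0$ and $f=0$ on $[1,\infty)$. For $0<\delta<1$ and $z\in\R^n$ define
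\[
\Omega=\pi f(\delta\ell),\qquad G=\min(1,\delta\ell),\qquad P_0(z)=-\int_{|z|}^\infty r\,\Omega(r)^2dr,\qquad V_0=\pi^2I-\nabla^2P_0 .
\]
The functions $\Omega(|z|)$ and $P_0$ belong to $C_c^\infty(\R^n)$, and $V_0(0)=0$.

\begin{Lemma}\label{lemma_profile}
For small $\delta$, with constants independent of $\delta$ and with $r=|z|$,
\begin{gather*}
|\Omega_\tau|+|\Omega_{\tau\tau}|\leq C\delta\beta,\qquad \delta\beta^2\leq CG,\qquad |V_0|+r|\nabla V_0|\leq C(G+\delta\beta),\\
V_0\geq cGI,\qquad V_0+z\cdot\nabla V_0\geq cGI .
\end{gather*}
Given $C_1>0$ and $c_0\in(0,1)$, the function $\kappa=C_1\delta\beta$ satisfies (H6) if $\delta$ is small enough.
\end{Lemma}

\begin{proof}
The first bound is the chain rule, and the second follows from \eqref{doubling}. Let $g=\pi^2-\Omega^2$. Then $cG\leq g\leq CG$, $g_\tau\geq0$ and $|g_\tau|+|g_{\tau\tau}|\leq C\delta\beta$. Since $\ell_{\tau\tau}>0$ and $1-f^2$ is nondecreasing,
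\[
g_{\tau\tau}\geq-C\delta^2\beta^2\geq-C\delta G .
\]
The bounds on $V_0$ follow from
\[
V_0=gI+g_\tau\frac{z\otimes z}{r^2},\qquad z\cdot\nabla V_0=g_\tau I+g_{\tau\tau}\frac{z\otimes z}{r^2}.
\]
Finally, by \eqref{doubling},
\[
\kappa(\kappa+G)\leq C(C_1)\,\delta\min\{1,\delta\beta(\beta+\ell)\}\leq C(C_1,c_0)\,\delta\,G(c_0r).\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th_smooth}}\label{s_smooth}

Let $n\geq4$ be even and take the pair \eqref{flat}. Let $J_0$ be the standard complex structure, $J_0e_{2i-1}=e_{2i}$, $J_0e_{2i}=-e_{2i-1}$. Define $K$ by $Ke_2=e_3$, $Ke_3=-e_2$ and $Ke_i=0$ otherwise. We modify the classical steady flow $\Omega(r)J_0x$ by letting the complex structure wind around as $r=|x|\to0$:
\[
J(r)=e^{\tau K}J_0e^{-\tau K},\qquad u(x)=\Omega(r)J(r)x .
\]

\begin{proof}[Proof of Theorem \ref{th_smooth}]
The field $u$ is compactly supported, Lipschitz, and smooth away from $0$. Since $J$ is skew-symmetric and $J^2=-I$, it is divergence-free, tangent to the spheres, and $u\cdot\nabla u=-\Omega^2x=-\nabla P_0$. So it is a steady Lipschitz solution with pressure $P_0$. It is not differentiable at $0$, because
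\[
r^{-1}u(re_1)=\Omega(r)(\cos\tau\,e_2+\sin\tau\,e_3)
\]
has no limit as $r\to0$. Its time-one map is
\[
\psi(x)=O(r)x,\qquad O(r)=\cos\Omega(r)\,I+\sin\Omega(r)\,J(r)\in SO(n).
\]
The function $\pi-\Omega$ vanishes to infinite order at $r=0$, while each derivative of $J$ is bounded by a power of $1/r$. Hence $O+I$ vanishes to infinite order at $0$, and $O(\sqrt{\cdot}\,)$ is smooth on $[0,\infty)$. Therefore
\[
x\mapsto O\big(\sqrt{|x|^2+\sigma}\,\big)x,\qquad\sigma\geq0,
\]
is a smooth family of maps which rotate each sphere and equal the identity outside a fixed ball. They are volume-preserving diffeomorphisms, with inverses obtained by transposing $O$. The family starts at $\psi$ and equals $\id$ for large $\sigma$.

We apply Proposition \ref{prop_unique} with $m=n$, $T=1$ and $h=\pi^2$. Then $N=r$ and $V=V_0$, and (H3) is Wirtinger's inequality. From $J_\tau=KJ-JK$ we get
\[
X\cdot\nabla u=u+\Omega_\tau Jx+\Omega KJx,\qquad\text{so}\qquad w=-\Omega_\tau Jx .
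\]
Condition (H1) holds since $w,q\in C_c^\infty$. By Lemma \ref{lemma_profile}, (H2), (H4) and (H5) hold with $\kappa=C_1\delta\beta$, where $A$ and $C_1$ are independent of $\delta$. For small $\delta$ the same lemma gives (H6). Thus $u$ is the only Lipschitz solution with endpoint $\psi$.
\end{proof}

\section{Proof of Theorem \ref{th_main}}\label{s_main}

Now let $n\geq3$ and $m=2$, and take the pair \eqref{quadratic}. We identify the horizontal plane $\R^2\times\{0\}$ with $\mathbb C$. A solution is called symmetric if it is equivariant under $SO(2)\times O(n-2)$. Its velocity is then odd and its pressure even. For $0<\varepsilon\leq1/2$ we consider solutions close to the long vortex
\[
U(x)=\Omega(N(x))\,(ix',0),\qquad P(x)=P_0(Ex).
\]
Let $D=E^{-1}\nabla$ be the gradient in the variable $z=Ex$, so that $|\nabla F|\leq|DF|$ and $|x\cdot\nabla F|\leq N|DF|$. For a vector field $v$ and a function $\varpi$ put
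\[
[v,\varpi]=\sup_{0\leq t\leq2,\ x\neq0}\Big(|Dv|+|D^2v|+N|D\nabla v|+|\nabla^2\varpi|+(N+N^{-1})|D\nabla^2\varpi|\Big).
\]

Suppose that $u$ is symmetric and $[u-U,p-P]\leq\delta^2$. At the origin the matrices $\nabla u$, $\nabla^2p$ and $d\varphi_t$ are block diagonal. On the horizontal plane $\nabla^2p(t,0)$ is multiplication by a real number $h(t)$, $d\varphi_t(0)$ by a complex number $\alpha(t)$, and $\nabla u(t,0)$ by $\dot\alpha/\alpha$. We have
\[
\ddot\alpha=-h\alpha,\qquad\alpha(0)=1,\qquad|\dot\alpha/\alpha-i\pi|\leq\delta^2 .
\]
Thus $\arg\alpha$ increases and reaches $\pi$ at a unique time $T=T(u)\in(1/2,3/2)$, the time of the half turn. The real function $\phi=\operatorname{Im}\alpha/\operatorname{Im}\dot\alpha(0)$ satisfies
\begin{equation}\label{phi}
\ddot\phi=-h\phi,\qquad\phi(0)=\phi(T)=0,\qquad\phi>0\text{ on }(0,T),\qquad\dot\phi\alpha-\phi\dot\alpha=1 .
\end{equation}

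\begin{Lemma}\label{lemma_class}
There is $\delta>0$, independent of $\varepsilon$, with the following property. Let $u$ be a symmetric Lipschitz solution on $[0,2]$ such that $u$ and $\nabla p$ have two continuous spatial derivatives, the vorticity is supported in a fixed ball, and $[u-U,p-P]\leq\delta^2$. Then $u$ is the only Lipschitz solution on $[0,T(u)]$ with endpoint $\varphi_{T(u)}$.
\end{Lemma}

\begin{proof}
We check the hypotheses of Proposition \ref{prop_unique} with $K=0$. Condition (H1) follows from Lemma \ref{lemma_far} and the finiteness of $[u-U,p-P]$. For $\xi\in C_c^\infty(0,T)$, \eqref{phi} gives $Q(\xi,\xi)=\int\phi^2|\partial_t(\xi/\phi)|^2dt$, which proves (H3).

Put $v=u-U$, $\varpi=p-P$ and $\beta=\min(N,1)$. Since $v(t,0)=0$, Taylor's formula in $z$ gives
\[
N^{-1}|v|\leq\delta^2,\qquad N^{-1}|v-x\cdot\nabla v|+|\nabla(v-x\cdot\nabla v)|\leq C\delta^2\beta .
\]
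Also $U-x\cdot\nabla U=-\Omega_\tau(N)(ix',0)$. For the pressure,
\[
V=\big(\pi^2(1-\varepsilon^2)+\theta(t)\big)\Pi''+EV_0(Ex)E-V_1,\qquad V_1=\nabla^2\varpi(t,x)-\nabla^2\varpi(t,0),
\]
where $|\theta|\leq2\delta^2$ and
\[
|V_1|+N|DV_1|\leq C\delta^2\beta^2\leq C\delta\,G(N).
\]
By Lemma \ref{lemma_profile}, for small $\delta$ the conditions (H2), (H4) and (H5) hold with $\kappa=C_1\delta\beta$, where $A$ and $C_1$ are independent of $\delta$ and $\varepsilon$. Decreasing $\delta$ gives (H6).
\end{proof}

Fix this $\delta$, and fix $R_0\geq2$ with $\Omega=0$ on $[R_0,\infty)$. Let $\mathcal S$ be the set of smooth symmetric solutions on $[0,2]$ with $u_0\in C_c^\infty$ supported in $\{N\leq R_0\}$ and $[u-U,p-P]<\delta^2$. By \eqref{N_flow} their vorticities are supported in a common ball.

\begin{Lemma}\label{lemma_base}
For small $\varepsilon$ the solution with initial value $U$ belongs to $\mathcal S$.
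\end{Lemma}

\begin{proof}
Constants may depend on $\delta$ but not on $\varepsilon$. In the variable $z$ the functions $U,P$ do not depend on $\varepsilon$, and $\nabla=E\nabla_z$. The differences $v=u-U$ and $\varpi=p-P$ solve
\[
\partial_tv+(U+v)\cdot\nabla v+v\cdot\nabla U+\nabla\varpi=-\varepsilon\,\Pi''\nabla_zP_0,\qquad\dv v=0,\qquad v(0)=0 .
\]
The pressure drops out of the energy estimate in $H^j_z$, and $\nabla$ has uniformly bounded constant coefficients. So for $j>n/2+1$
\[
\frac d{dt}\|v\|_{H^j_z}\leq C_j(1+\|v\|_{H^j_z})\|v\|_{H^j_z}+C_j\varepsilon .
\]
For small $\varepsilon$ the solution therefore exists on $[0,2]$, with $\|v\|_{H^j_z}\leq C_j\varepsilon$. The fields $\partial_tv$ and $\nabla\varpi$ are orthogonal in $H^{j-1}_z$, so both are $O(\varepsilon)$ in that space. Taking $j$ large, we see that $v$, $\partial_tv$, $\nabla\varpi$ and their $D$-derivatives up to order three are uniformly $O(\varepsilon)$.

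It remains to insert the weights. As $\varpi$ is even, $D\nabla^2\varpi$ vanishes at $0$, so $|D\nabla^2\varpi|\leq C\varepsilon N$. The velocity is uniformly bounded, so the vorticity stays in a set $\{N\leq R\}$ with $R\geq R_0$ independent of $\varepsilon$. Outside this set $v=u$ and $\nabla\varpi=-\partial_tv-v\cdot\nabla v$. Lemma \ref{lemma_far}, applied to $v$, $Dv$ and $D\partial_tv$, gives $N|D\nabla v|+N|D\nabla^2\varpi|\leq C\varepsilon$. Hence $[v,\varpi]\leq C\varepsilon$.
\end{proof}

We fix such an $\varepsilon$, and $s>n/2+1$. The next proposition changes the initial value by a large amount in $H^{s-1/20}$, while the endpoint hardly moves in $H^s$.

\begin{Prop}\label{prop_wave}
For every $u\in\mathcal S$ there are $u^k\in\mathcal S$, defined for large $k$, such that as $k\to\infty$
\begin{itemize}
\item[(i)] $\|u^k_0\|_{H^{s-1/20}}\to\infty$;
\item[(ii)] $\sup_t\|u^k-u\|_{L^2}+[u^k-u,p^k-p]\to0$;
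\item[(iii)] $\|\varphi^k_{T(u^k)}-\varphi_{T(u)}\|_{H^s}\to0$.
\end{itemize}
\end{Prop}

\begin{proof}
Constants may depend on $u$ and $s$ but not on $k$. Choose a nonzero smooth function $\chi$ of $(|x'|,|x''|)$ supported in $\{|x|\leq2,\ |x''|\geq1\}$. Put
\[
\lambda=k^{-1/12},\qquad\nu=k^{1/16-s},\qquad a=\nu\lambda^{-n/2},
\]
\[
v_0(x)=a\,\chi(x/\lambda)\cos(k|x''|)\,(ix'/\lambda,0).
\]
This field is smooth, symmetric and divergence-free, and $\|v_0\|_{W^{j,r}}\leq Ca\lambda^{n/r}k^j$. Let $u^k$ be the solution with initial value $u_0+v_0$, and write $v=u^k-u$, $\varpi=p^k-p$. Since $\|v_0\|_{L^2}\leq C\nu$ and $\|\nabla v_0\|_{L^2}\geq c\nu k$, interpolation gives $\|v_0\|_{H^{s-1/20}}\geq ck^{1/16-1/20}$. This proves (i).

\medskip\noindent
{\em Step 1: global bounds.} Fix an integer $M>4s$ and let $r\in\{2,80n\}$. We have
\[
\partial_tv+u^k\cdot\nabla v+v\cdot\nabla u=-\nabla\varpi=\nabla\Delta^{-1}\dv\big(v\cdot\nabla(u+u^k)\big).
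\]
As long as $t\leq 2$ and $\|\nabla v\|_{L^\infty}\leq1$, the Calder\'on--Zygmund and Gronwall inequalities give the case $j=0$ of
\begin{equation}\label{v_Wjr}
\|v\|_{W^{j,r}}+\|\nabla\varpi\|_{W^{j,r}}\leq Ca\lambda^{n/r}k^j,\qquad j\in\{0,M\}.
\end{equation}
The case $j=M$ follows from Lemma \ref{lemma_tame}, because $a\lambda^{n/r}k^M\geq1$. Since $s>n/2+1$ and $n\geq3$,
\[
ak^2\leq k^{17/16-11n/24}\leq k^{-5/16}.
\]
The Gagliardo--Nirenberg inequality with $r=80n$ now yields
\begin{equation}\label{v_C2}
\|v\|_{C^2}+\|\nabla\varpi\|_{C^2}\leq Cak^{2+1/80}\leq Ck^{-3/10}.
\end{equation}
By continuity, for large $k$ the solution $u^k$ exists on $[0,2]$ and satisfies \eqref{v_Wjr} and \eqref{v_C2} there.

\medskip\noindent
{\em Step 2: the weights.} As $\varepsilon$ is fixed, $N$ and $D$ are comparable to $|x|$ and $\nabla$. Outside a fixed ball both vorticities vanish. Applying Lemma \ref{lemma_far} to $v,\partial_tv,u,u^k$ and using the equation for $v$, we get from \eqref{v_C2}
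\[
|x|\big(|\nabla^2v|+|\nabla^3\varpi|\big)\leq Ck^{-3/10}.
\]
Near the origin we use that $v_0=0$ on $B_\lambda$. Lemma \ref{lemma_local} applies to $\lambda^{-1}u^k(t,\lambda x)$ with bounds independent of $k$. It gives $|\nabla^5\varpi|\leq C\lambda^{-3}$ on a ball $B_{2c\lambda}$. Interpolating with \eqref{v_C2},
\[
|\nabla^4\varpi|\leq C(k^{-3/10}\lambda^{-3})^{1/2}+Ck^{-3/10}\lambda^{-1}\leq Ck^{-1/40}\qquad\text{on }B_{c\lambda}.
\]
Since $\nabla^3\varpi(t,0)=0$, we obtain $|\nabla^3\varpi|\leq Ck^{-1/40}|x|$ on $B_{c\lambda}$. Outside this ball the same bound follows from \eqref{v_C2}. This proves (ii), and so $u^k\in\mathcal S$ for large $k$.

\medskip\noindent
{\em Step 3: the wave refocuses.} Let $\alpha,\phi,T$ belong to $u$, and put $\xi=\varphi^k-\varphi$. We show that
\begin{equation}\label{refocus}
\|\xi(t)-\phi(t)v_0\|_{L^2}\leq C\lambda\nu .
\end{equation}
The functions $\nabla u\circ\varphi_t$ and $d\varphi_t$ are smooth and even. On $\operatorname{supp}v_0$ they therefore differ from their values at $0$ by $O(\lambda^2)$. Hence the horizontal field $y=(\alpha^{-1}v_0)\circ\varphi_t^{-1}$ satisfies
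\[
D_ty+(\nabla u)y=O(\lambda^2|y|),\qquad\text{while}\qquad D_tv+(\nabla u)v=-\nabla\varpi-v\cdot\nabla v .
\]
Since $\|\nabla v\|_{L^\infty}\leq C\lambda$ and $\dv v=0$,
\begin{equation}\label{wkb_energy}
\frac d{dt}\|v-y\|_{L^2}^2\leq C\|v-y\|_{L^2}^2+C\lambda^2\nu^2+2\Big|\int\nabla\varpi\cdot y\Big| .
\end{equation}
Changing variables and using $\|\nabla\varpi\|_{L^2}\leq C\nu$,
\[
\int\nabla\varpi\cdot y=\int\nabla(\varpi\circ\varphi_t)\cdot(d\varphi_t)^{-1}\alpha^{-1}v_0=\int\nabla(\varpi\circ\varphi_t)\cdot\alpha^{-2}v_0+O(\lambda^2\nu^2).
\]
Write $\alpha^{-2}v_0=b\cos(k|x''|)$ and $e=(0,x''/|x''|)$, so that $b\cdot e=0$. The divergence of the skew-symmetric matrix
\[
k^{-1}\sin(k|x''|)\,(b\otimes e-e\otimes b)
\]
is a divergence-free field. It differs from $\alpha^{-2}v_0$ in $L^2$ by at most $C\nu/(k\lambda)\leq C\lambda^2\nu$. So the last term in \eqref{wkb_energy} is $O(\lambda^2\nu^2)$. As $v(0)=y(0)$, we conclude that $\|v-y\|_{L^2}\leq C\lambda\nu$.

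Next, $\dot\xi=v\circ\varphi+u^k\circ\varphi^k-u^k\circ\varphi$. This gives $\|\xi\|_{L^2}+\|\dot\xi\|_{L^2}\leq C\nu$ and $\|\xi\|_{L^\infty}\leq C\lambda$. By Taylor's formula and \eqref{v_C2} it follows that
\[
\dot\xi=\alpha^{-1}v_0+(\nabla u\circ\varphi)\xi+O_{L^2}(\lambda\nu).
\]
By the last identity in \eqref{phi}, $\phi v_0$ satisfies the same relation. Both vanish at $t=0$, so Gronwall's inequality proves \eqref{refocus}.

\medskip\noindent
{\em Step 4: the endpoint.} As $\phi(T)=0$, we have $\|\xi(T)\|_{L^2}\leq C\lambda\nu$. Lemma \ref{lemma_tame} gives $\|\xi\|_{H^M}+\|\dot\xi\|_{H^M}\leq C\nu k^M$. By interpolation and $M>4s$,
\[
\|\xi(T)\|_{H^s}\leq C\lambda^{1-s/M}k^{1/16}\to0,\qquad\sup_t\|\dot\varphi^k_t\|_{H^s}\leq Ck^{1/16}.
\]
Finally $|T(u^k)-T|\leq C\sup_t|\nabla v(t,0)|\leq Ck^{-3/10}$, because $\arg\alpha$ has derivative at least $2$. Thus $\|\varphi^k_{T(u^k)}-\varphi^k_T\|_{H^s}\to0$, and (iii) follows.
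\end{proof}

\begin{proof}[Proof of Theorem \ref{th_main}]
Start with the solution $u^{(0)}\in\mathcal S$ of Lemma \ref{lemma_base}. We construct $u^{(j)}\in\mathcal S$ inductively by Proposition \ref{prop_wave}. Write $T_j=T(u^{(j)})$ and
\[
\psi_j=\varphi^{(j)}_{T_j}=\exp\big(T_ju_0^{(j)}\big).
\]
For $j\geq1$ we require that $\|u_0^{(j)}\|_{H^{s-1/20}}>j$ and
\[
\sup_t\|u^{(j)}-u^{(j-1)}\|_{L^2}+[u^{(j)}-u^{(j-1)},p^{(j)}-p^{(j-1)}]+\|\psi_j-\psi_{j-1}\|_{H^s}\leq2^{-j}.
\]
The $H^{s-1/20}$-norm is lower semicontinuous on $L^2$. So it exceeds $j$ on some closed $L^2$-ball around $u_0^{(j)}$. We also require all later initial values to lie in the interior of this ball.

The $u^{(j)}$ converge in $C^0_tL^2$, and $u^{(j)}$, $\nabla p^{(j)}$ converge uniformly together with two spatial derivatives. The limit $u$ satisfies the hypotheses of Lemma \ref{lemma_class}, and $u_0\notin H^{s-1/20}$. Moreover $T_j\to T=T(u)$, and $\psi_j\to\psi:=\varphi_T$ pointwise. Since $(\psi_j-\id)$ is a Cauchy sequence in $H^s$, we have $\psi\in\Ds^s_\mu(\R^n)$ and $\psi_j\to\psi$ in this group. Thus $\psi$ lies in the closure of the range of $\exp$. By Lemma \ref{lemma_class} and a rescaling of time, $Tu(Tt,x)$ is the only Lipschitz solution on $[0,1]$ with endpoint $\psi$. Its initial value is $Tu_0\notin H^{s-1/20}$.
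\end{proof}

\appendix
\chapter{Auxiliary lemmas}\label{appendix}

\begin{Lemma}\label{lemma_tame}
A solution with initial value in $C_c^\infty$ remains in all spaces $H^M$ as long as $\nabla u$ is bounded. Let $M>n/2+1$ be an integer and $2\leq r<\infty$. If $|\nabla u|\leq A$ on $[0,t]$, $t\leq2$, then with $C=C(n,M,r,A)$
\begin{gather*}
\|u(t)\|_{W^{M,r}}+\|\nabla p(t)\|_{W^{M,r}}\leq C\|u_0\|_{W^{M,r}},\\
\|\varphi_t-\id\|_{H^M}+\|\dot\varphi_t\|_{H^M}\leq C\|u_0\|_{H^M}.
\end{gather*}
\end{Lemma}

\begin{proof}
The statements on $u$ and $p$ are classical, see \cite{kp}. They follow from the commutator estimate and from $\|\nabla p\|_{W^{M,r}}\leq C\|\nabla u\|_{L^\infty}\|u\|_{W^{M,r}}$. The flow preserves volume and has bounded differential. So the chain rule and the Gagliardo--Nirenberg inequality give
\[
\|u\circ\varphi\|_{H^M}\leq C\big(\|u\|_{H^M}+\|\nabla u\|_{L^\infty}\|\varphi-\id\|_{H^M}\big),
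\]
and Gronwall's inequality applies.
\end{proof}

\begin{Lemma}\label{lemma_far}
Let $R\geq1$ and let $F$ be harmonic on $\{N>R\}$. Then, with constants independent of $\varepsilon$,
\[
\sup_{N\geq2R}N|\nabla^jF|\leq C_j\sup_{N>R}|F|\quad(j\geq1),\qquad\|N\nabla F\|_{L^2(N\geq2R)}\leq C\|F\|_{L^2(N>R)} .
\]
If the vorticity of a Lipschitz solution vanishes on $\{N>R\}$ at all times, this applies to $u$, $\partial_tu$ and their spatial derivatives. In particular $N\nabla u$ and $N\nabla^2p$ are bounded in $L^2(N\geq2R)$, uniformly in $t$.
\end{Lemma}

\begin{proof}
We have $|\nabla N|\leq1$. So for $N(x)\geq2R$ the open ball of radius $N(x)/2$ around $x$ lies in $\{N>R\}$, and the first bound is the interior estimate on that ball. The second is Caccioppoli's inequality, summed over the shells $\{2^iR\leq N\leq2^{i+1}R\}$, $i\geq1$. A field without divergence and vorticity is harmonic. The last claim follows from $\nabla p=-\partial_tu-u\cdot\nabla u$, with the second bound applied to $u$, $\partial_tu$ and, on a smaller exterior region, to $\nabla u$.
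\end{proof}

\begin{Lemma}\label{lemma_local}
Consider a family of smooth solutions on $[0,2]$ with $u(t,0)=0$. Suppose that $\nabla u$, $\nabla^2u$ and $\nabla^2p$ are uniformly bounded, and that $u_0$ is bounded in $C^j(B_1)$ for every $j$. Then $\nabla^5p$ is uniformly bounded on $[0,2]\times B_c$ for some $c>0$.
\end{Lemma}

\begin{proof}
Fix $n<r<\infty$. We show by induction on $j\geq2$ that $u(t)$ is uniformly bounded in $W^{j,r}(B_{c_j})$ for some $0<c_j\leq1$. The case $j=2$ is clear. Given the claim for $j$, transport a cutoff function by the flow. This gives a uniformly Lipschitz $\theta$ with $D_t\theta=0$, supported in $B_{c_j}$ and equal to $1$ on a smaller fixed ball. Let $\omega=\nabla u-\nabla u^\top$. The div-curl estimate for $\theta\nabla^ju$ gives
\[
\|\theta\nabla^{j+1}u\|_{L^r}\leq C\|\theta\nabla^j\omega\|_{L^r}+C .
\]
By the vorticity equation $D_t\omega=-\omega\nabla u-\nabla u^\top\omega$, the derivative $D_t(\theta\nabla^j\omega)$ is a sum of terms $\theta\,\nabla^au\,\nabla^bu$ with $a+b=j+2$ and $1\leq a\leq b$. Here $a\leq\max(2,j-1)$, so $\nabla^au$ is bounded on $B_{c_j}$. Therefore
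\[
\frac d{dt}\|\theta\nabla^j\omega\|_{L^r}\leq C\|\theta\nabla^j\omega\|_{L^r}+C,
\]
which proves the claim for $j+1$. The bound on $\nabla^5p$ follows from interior estimates for $\Delta\nabla^2p=-\nabla^2\operatorname{tr}(\nabla u)^2$.
\end{proof}

\end{document}
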